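\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\Di}{\slashed{D}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\anu}{\lr{\nu}_T}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}

\title[A stationary approach to magnetic edge states]{A stationary approach to the magnetic slowdown of edge states}
\author{Claude}
\date{Autonomous unpublished manuscript}

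\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bal, Becker and Drouot on wavepackets guided by a curved interface in a magnetic field. We construct modes of fixed energy in normal coordinates and superpose them. Dispersion reduces to a scalar phase, and the correctors are Gaussians times polynomials, found by division and integration. One Taylor expansion then gives the original wavepackets, to all orders and under the same hypotheses. The error bound is also better: when dispersion is strongest, the time of validity grows from $\eps^{-1/8}$ to $\eps^{-1/4}$.
\end{abstract}

\maketitle

\section{Introduction}

This paper gives a new proof of the main theorem of Bal, Becker and Drouot \cite{BBD24}, which describes how a magnetic field slows down and disperses the waves that follow a topological interface. The equation is
\begin{equation}\label{eq:dirac}
(\eps D_t+\Di)\Psi=0,\qquad \Di=\big(\eps D-A(x)\big)\cdot\sigma+\kappa(x)\sigma_3,\qquad x\in\R^2,\qquad\text{where:}
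\end{equation}
\begin{itemize}
\item $\eps\in(0,1]$, $D_t=-i\p_t$, $D=-i\nabla$, and $\sigma=(\sigma_1,\sigma_2)$, $\sigma_3$ are the Pauli matrices;
\item $A:\R^2\to\R^2$ and $\kappa:\R^2\to\R$ are smooth, and $\nabla A$, $\nabla\kappa$ lie in $C_b^\infty$, the space of functions bounded with all their derivatives;
\item $|\nabla\kappa|$ has a positive lower bound on the interface $\Gamma=\kappa^{-1}(0)$.
\end{itemize}
The magnetic field is $B=\p_1A_2-\p_2A_1$. The operator $\Di$ is essentially self-adjoint on $C_c^\infty(\R^2,\C^2)$ \cite{Che73}, so the solutions of \eqref{eq:dirac} are $e^{-it\Di/\eps}\Psi(0)$. Beyond textbook analysis, this is the only result that we quote.

The proof in \cite{BBD24} expands the equation about the moving center of the packet. Dispersion degrades this expansion, and the loss has to be followed through every order. We use instead that \eqref{eq:dirac} is autonomous. At fixed energy the construction is algebraic, and the center of the packet only enters in a final Taylor expansion.

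Notations are in \S\ref{sec:not}, the theorem is in \S\ref{sec:res}, and \S\ref{sec:com} compares it with the statements of \cite{BBD24}.

\subsection{Notations}\label{sec:not}
We write $h=\sqrt\eps$. On $\Gamma$, let $r=|\nabla\kappa|$ and $n=\nabla\kappa/r$, let $\tau$ be the counterclockwise rotation of $n$ by $\pi/2$, and set
\[
\rho=\sqrt{r^2+B^2},\qquad c=\frac r\rho,\qquad \gamma=\frac B{\rho^2},\qquad k=\frac c2\Big(\p_nB-\frac{B\Delta\kappa}{r}\Big).
\]
Fix $y_0\in\Gamma$ and let $y_t\in\Gamma$ solve $\dot y_t=c(y_t)\tau(y_t)$. A subscript $t$ denotes evaluation at $y_t$; we often drop it. Choose smooth angles with $n_t=(-\sin\theta_t,\cos\theta_t)$ and $(\cos\varphi_t,\sin\varphi_t)=(r_t,B_t)/\rho_t$, and define
\[
U_t=e^{-i\theta_t\sigma_3/2},\qquad V_t=e^{-i\varphi_t\sigma_2/2},\qquad e_t^\pm=\frac{1}{\sqrt2}V_t\begin{bmatrix}1\\ \pm1\end{bmatrix},\qquad G_t(\eta)=\Big(\frac{\rho_t}{\pi}\Big)^{1/4}e^{-\rho_t\eta^2/2}.
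\]
The vectors $e_t^\pm$ are real and orthonormal. As functions of $t$, the quantities $r$, $B$, $\rho$, $c$, $\gamma$, $k$, $\dot\theta$, $\varphi$, $1/\rho$ and $1/c$ lie in $C_b^\infty$. Dispersion is described by
\begin{equation}\label{eq:Lambda}
\nu_t=2\int_0^t\frac{c_0^2}{c_s^2}\big(\dot\theta_s\gamma_s+k_s\gamma_s^2\big)\,ds,\qquad \Lambda_t(\omega)=\int_0^t\frac{k_s}{2\rho_s}\,ds+\frac{\nu_t\,\omega^2}{2c_0^2}.
\end{equation}
For $T\geq0$ we put $\lr T=1+T$ and $\anu=1+\sup_{[0,T]}|\nu_t|$. Since $\dot\nu$ is bounded, $\anu\leq C\lr T$. With $z_\parallel=-\tau_t\cdot z$ and $z_\perp=n_t\cdot z$, the leading profile of the packet will be
\begin{equation}\label{eq:E}
E_tf(z)=\frac{1}{\sqrt{2\pi c_t}}\int_\R e^{i\omega z_\parallel/c_t+i\Lambda_t(\omega)}\,G_t\Big(z_\perp+\frac{\gamma_t\omega}{c_t}\Big)f(\omega)\,d\omega\ U_te_t^-.
\end{equation}
On $\R$ or $\R^2$, we let $\|f\|_d=\sum_{|\alpha|+|\beta|\leq d}\|x^\alpha\p^\beta f\|_{L^2}$, and $\cS_d$ is the completion of the Schwartz class $\cS$ in this norm. Constants $C$ never depend on $\eps$, $T$ or $f$.

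We use the normal coordinates $x=X(s,u)=y_s+un_s$, in which $s$ is the travel time along $\Gamma$. On a thin strip $\Sigma=\R\times(-\delta_0,\delta_0)$, the differential of $X$ and its inverse lie in $C_b^\infty$. By the inverse function theorem there is $\delta>0$ such that, for every $t$, the map $X$ has a smooth inverse $x\mapsto(s,u)\in\Sigma$ on the disc $|x-y_t|<\delta$, with $y_t\mapsto(t,0)$ and $|s-t|\leq1$. This inverse is locally independent of $t$. It is bi-Lipschitz with bounded derivatives, uniformly in $t$. It does not matter whether $\Gamma$ is a loop.

A \emph{gauge} is a smooth function $\chi:\Sigma\to\R$ with $\chi(0,0)=0$ such that
\begin{equation}\label{eq:gauge}
\tA:=A-\nabla_x\chi\in C_b^\infty(\Sigma),\qquad \tA=uB_s\tau_s+O(u^2).
\end{equation}
An explicit gauge is given in \S\ref{sec:gauge}. The one in \cite[\S2]{BBD24}, where $\tA=\beta\kappa\tau$ with $\beta=B/r$ on $\Gamma$, is another. We fix any gauge, write $\chi(t,x)=\chi(s,u)$ for $|x-y_t|<\delta$, and extend $\chi(t,\cdot)$ to $\R^2$ as an arbitrary real measurable function.

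\subsection{Main result}\label{sec:res}
Wavepackets are built with the unitary operator
\[
\cW_t\psi(x)=h^{-1}e^{i\chi(t,x)/\eps}\,\psi\Big(\frac{x-y_t}{h}\Big).
\]
For $|x-y_t|<\delta$, the chain rule gives
\begin{equation}\label{eq:L}
(\eps D_t+\Di)\cW_t\psi=h\,\cW_tL\psi,\qquad L=hD_t+(\sigma-\dot y_t)\cdot D_z+h^{-1}Q(y_t+hz),
\end{equation}
where $Q=-\tA\cdot\sigma+\kappa\sigma_3$ vanishes on $\Gamma$. Let $Q_j(t,z)$ be the term of degree $j$ in the Taylor series of $Q$ at $y_t$. Then $L\sim\sum_{j\geq0} h^jL_j$, with
\[
L_0=(\sigma-\dot y_t)\cdot D_z+Q_1,\qquad L_1=D_t+Q_2,\qquad L_j=Q_{j+1}\quad(j\geq2).
\]
Let $\Pi_t$ be the orthogonal projection of $L^2(\R^2,\C^2)$ onto the kernel of $L_0$ at time $t$. The profiles of order $J\geq1$ are defined by the equations
\begin{equation}\label{eq:hier}
\sum_{\ell=0}^jL_\ell\psi_{j-\ell}=0,\qquad 0\leq j\leq J,
\end{equation}
together with the normalization
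\begin{equation}\label{eq:norm}
\psi_0(0)=E_0f,\qquad \Pi_0\psi_j(0)=0\quad(0<j<J),\qquad \Pi_t\psi_J(t)=0\quad(t\in\R).
\end{equation}

\begin{theo}\label{thm:main}
Let $J\geq1$ and $f\in\cS(\R)$. The system \eqref{eq:hier}--\eqref{eq:norm} has a unique solution $\psi_0,\dots,\psi_J$ in $C^\infty(\R,\cS(\R^2,\C^2))$, and $\psi_0(t)=E_tf$. Set
\[
\Psi^J(t)=\cW_t\sum_{j=0}^J\eps^{j/2}\psi_j(t),\qquad M_T=\lr T+\anu^2.
\]
Then for all $\eps\in(0,1]$ and $0\leq t\leq T$, we have $\|\psi_j(t)\|_{L^2}\leq CM_T^j\|f\|_{3j}$ and
\begin{equation}\label{eq:main}
\big\|e^{-it\Di/\eps}\Psi^J(0)-\Psi^J(t)\big\|_{L^2}\leq C\,M_T^J\,\eps^{J/2}\,\|f\|_{3J+2}.
\end{equation}
By linearity and density, the profiles and these bounds extend to all $f\in\cS_{3J+2}$.
\end{theo}

\subsection{Consequences}\label{sec:com}
Theorem \ref{thm:main} contains \cite[Theorem 6.2]{BBD24}; we follow the numbering of the arXiv version. The unitary change of unknown $\psi_j=\mathfrak U_ta_j$ of that paper carries its equations for the $a_j$ to \eqref{eq:hier}. It carries its choices (zero initial data in the transport equations for the correctors, no kernel component in the last corrector) to \eqref{eq:norm}, with $f(\omega)=c_0^{-1/2}\hat f(\omega/c_0)$. By uniqueness, the two functions $\Psi^J$ are the same.\footnote{We compose the spinor rotations in the order $U_tV_t$, as in \cite[\S1.2]{BBD24}. We take the solvability conditions in the first of the two forms displayed in \cite[\S6.1]{BBD24}. The second form leaves out the action of $T_1$ on the part of the corrector orthogonal to the kernel.} The substitution $\omega=c_t\xi$ turns \eqref{eq:E} into the leading profile found there.

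The bound in \cite{BBD24} has $\lr T\anu^3$ in place of $M_T$, and $M_T\leq2\lr T\anu^3$. When $\nu_t$ grows linearly, \eqref{eq:main} is small for $T\ll\eps^{-1/4}$ rather than $T\ll\eps^{-1/8}$. If the packet is left in normal coordinates, it remains accurate for $T\leq\eps^{-\alpha}$ with any $\alpha<1/2$: take $J$ large in Proposition \ref{prop:curved}.

The simplified result \cite[Theorem 1.1]{BBD24} comes from the case $J=1$. If $B$ is constant and $r=1$, $\Delta\kappa=0$ on $\Gamma$, then $c=(1+B^2)^{-1/2}$, $k=0$ and $\nu_t=2\gamma(\theta_t-\theta_0)$. For fixed $T$, we obtain a solution $\cW_tE_tf+O_{L^2}(h)$. Replacing $\chi(t,\cdot)$ by its quadratic Taylor polynomial at $y_t$ changes it by $O(h\||z|^3E_tf\|_{L^2})=O(h)$. Negative times are treated in the same way.

\subsection{Strategy of proof}
There are four steps:
\begin{itemize}
\item[\textbf{1.}] In \S\ref{sec:coord} we write \eqref{eq:dirac} in the coordinates $(s,u)$. The coefficients remain independent of time.
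\item[\textbf{2.}] In \S\ref{sec:modes} we construct approximate modes of energy $-h\omega$. Since $\omega$ is only a parameter, inverting the leading operator is a division of polynomials, and each transport equation is solved by taking a primitive in $s$.
\item[\textbf{3.}] In \S\ref{sec:super} we integrate these modes against $f(\omega)$. The formulas of Plancherel and Duhamel bound the error.
\item[\textbf{4.}] In \S\ref{sec:error} we expand the result in $h$ at fixed $z=(x-y_t)/h$, and adjust $f$ to meet \eqref{eq:norm}.
\end{itemize}
Several parts of the original proof are thereby avoided: the conjugation by a rotating frame, the mapping properties of the inverse of $L_0$, the transport equation with dilations, and the dispersion-dependent function spaces. The parameter $\nu$ enters the estimates through a single integration by parts, in Lemma \ref{lem:F}.

\subsection{Related literature}
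Wavepackets along curved interfaces were constructed for $A=0$ in \cite{BBD+23}, and for special geometries in \cite{HXZ22}. The expansion about the moving center was extended to magnetic fields in \cite{BBD24}, and to nearby or singular interfaces in \cite{FV26}. The formulas for $c$, $\nu$ and $E_t$, the rotations $U_t$ and $V_t$, and the system \eqref{eq:hier} are all due to \cite{BBD24}; we derive again what we need about them. Drouot \cite{Dro22} treats general $2\times2$ systems, including \eqref{eq:dirac}, by Fourier integral operators, at leading order and for bounded times.

The closest method is that of Bal \cite{Bal24}, who considers $A=0$ and all the transverse branches. He works in normal coordinates and superposes waves whose phases are linear in time, and we take both ideas from his paper. His amplitudes depend on time and are estimated through operator bounds in scales of weighted spaces. Ours are stationary and polynomial. Normal coordinates also appear in Vacelet's study of semiclassical measures \cite{Vac24}, and stationary edge states outside the semiclassical regime are the subject of \cite{Dro26}.

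Using the position along a guide as the evolution variable, with a retarded time, is standard in fiber optics \cite{Agr}. Correctors of degree $3j$ are familiar from Hagedorn's wavepackets \cite{Hag81}, and the same count appears in \cite{BBD24}.

\section{Normal coordinates}\label{sec:coord}

In this section we exhibit a gauge and compute the operator in the variables $(s,u)$. Coefficients such as $c,\theta,n,U$ are now evaluated at $s$, and a dot stands for $\p_s$.

\subsection{An explicit gauge}\label{sec:gauge}
Since $\dot n=\dot\theta\tau$, we have $\p_uX=n$ and $\p_sX=g\tau$, where $g=c+u\dot\theta$. Hence
\[
dx=g\,ds\,du,\qquad \nabla_x=n\p_u+g^{-1}\tau\p_s,\qquad \Delta=g^{-1}\p_u\,g\,\p_u+(g^{-1}\p_s)^2.
\]
For any function $\chi$, the curl of $\tA=A-\nabla_x\chi$ is $B$, that is
\begin{equation}\label{eq:curl}
\p_u(g\tA\cdot\tau)-\p_s(\tA\cdot n)=gB.
\end{equation}
Now take
\[
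\chi(s,u)=\int_0^sA(y_{s'})\cdot\dot y_{s'}\,ds'+\int_0^uA(y_s+u'n_s)\cdot n_s\,du'.
\]
Then $\tA\cdot n=0$ everywhere and $\tA=0$ at $u=0$. By \eqref{eq:curl}, $\tA=g^{-1}\tau\int_0^ugB\,du'$, which satisfies \eqref{eq:gauge}. On a loop, the first term of $\chi$ is the Aharonov--Bohm phase.

\subsection{The conjugated operator}
From now on $\chi$ is any gauge.

\begin{lemm}\label{lem:P}
For $v=v(t,s,u)$, we have $(\eps D_t+\Di)(e^{i\chi/\eps}Uv)=g^{-1}e^{i\chi/\eps}UPv$, where
\[
P=g\,\eps D_t-\sigma_1\eps D_s+\sigma_2\big(g\,\eps D_u-\tfrac i2\eps\dot\theta\big)+W(s,u).
\]
The matrix $W$ lies in $C_b^\infty(\Sigma)$. Its Taylor series is $\sum_{j\geq1}W_j(s)u^j$, with
\begin{equation}\label{eq:W}
W_1=c(B\sigma_1+r\sigma_3),\qquad W_2=\frac{\dot\theta}{2c}W_1+\frac c2\big(\p_nB\,\sigma_1+\Delta\kappa\,\sigma_3\big)\mod\R\sigma_2.
\end{equation}
\end{lemm}

\begin{proof}
We have
\begin{equation}\label{eq:U}
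U^*(n\cdot\sigma)U=\sigma_2,\qquad U^*(\tau\cdot\sigma)U=-\sigma_1,\qquad U^*D_sU=D_s-\tfrac12\dot\theta\sigma_3.
\end{equation}
Together with $\sigma_1\sigma_3=-i\sigma_2$ and the formula for $\nabla_x$, this gives $P$, with
\[
W=g(\tA\cdot\tau)\sigma_1-g(\tA\cdot n)\sigma_2+g\kappa\sigma_3.
\]
By \eqref{eq:gauge}, $\tA\cdot n=O(u^2)$. Integrating \eqref{eq:curl} in $u$, we find
\[
g\tA\cdot\tau=cBu+\tfrac12(\dot\theta B+c\,\p_nB)u^2+O(u^3).
\]
At $u=0$ we have $\Delta\kappa=\p_u^2\kappa+\dot\theta r/c$, so $g\kappa=cru+\frac12(\dot\theta r+c\Delta\kappa)u^2+O(u^3)$. This proves \eqref{eq:W}.
\end{proof}

\section{Stationary modes}\label{sec:modes}

We now look for approximate solutions of $Pv=0$ of the form
\begin{equation}\label{eq:mode}
v=e^{i\omega(t-s)/h+i\Lambda_s(\omega)}\,a(s,\omega,\zeta),\qquad \zeta=u/h.
\end{equation}
On such functions, $P$ acts on the amplitude $a$ as $h\mathbf P$, where
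\begin{align*}
\mathbf P&=P_0+hP_1+h^{-1}\big(W(s,h\zeta)-hW_1\zeta-h^2W_2\zeta^2\big),\\
P_0&=(c+\sigma_1)\omega+c\,\sigma_2D_\zeta+W_1\zeta,\\
P_1&=-\sigma_1(D_s+\dot\Lambda)+\dot\theta\omega\zeta+\dot\theta\sigma_2\big(\zeta D_\zeta-\tfrac i2\big)+W_2\zeta^2.
\end{align*}
Thus $\mathbf P\sim\sum_{\ell\geq0} h^\ell P_\ell$, with $P_\ell=W_{\ell+1}\zeta^{\ell+1}$ for $\ell\geq2$.

\subsection{Leading operator and transport equation}
Let $\lr{\cdot,\cdot}$ be the inner product of $L^2(\R_\zeta,\C^2)$, linear in the second argument, and set
\[
\eta=\zeta+\gamma\omega/c,\qquad G=G_s(\eta),\qquad \phi=c^{-1/2}Ge^-.
\]

\begin{lemm}\label{lem:P0}
(i) For functions $p,q$ of $\eta$,
\begin{equation}\label{eq:P0}
P_0\big(G(pe^-+qe^+)\big)=cG\big((2\rho\eta q-q')e^-+(p'+2\omega q)e^+\big).
\end{equation}
The kernel of $P_0$ in $L^2(\R_\zeta,\C^2)$ is $\C\phi$.

(ii) For any smooth scalar function $\mu(s,\omega)$, we have $\lr{\phi,P_1(\mu\phi)}=D_s\mu$.
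\end{lemm}

\begin{proof}
1. The matrix $V$ commutes with $\sigma_2$, and
\begin{equation}\label{eq:V}
V^*\sigma_1V=c\sigma_1+\sin\varphi\,\sigma_3,\qquad V^*\sigma_3V=c\sigma_3-\sin\varphi\,\sigma_1.
\end{equation}
Since $\sin\varphi=\gamma\rho$, we obtain $V^*P_0V=c\big(\omega(1+\sigma_1)+\sigma_2D_\eta+\rho\eta\sigma_3\big)$. Applying this to $Gp\,(1,-1)^\top$ and $Gq\,(1,1)^\top$ gives \eqref{eq:P0}. If \eqref{eq:P0} vanishes, then $Gq$ is a multiple of $e^{\rho\eta^2/2}$. For an $L^2$ solution this forces $q=0$, and then $p$ is constant.

2. By \eqref{eq:V} and \eqref{eq:W}, the values of $\overline{e^-}\cdot Ye^-$ for $Y=\sigma_1,\ \sigma_2,\ \sigma_3,\ W_1,\ W_2$ are respectively
\[
-c,\qquad 0,\qquad cB/r,\qquad 0,\qquad -ck.
\]
In particular $\lr{\phi,\sigma_1\phi}=-1$. As $\phi$ and $\sigma_1$ are real, differentiating in $s$ gives $\lr{\phi,\sigma_1\p_s\phi}=0$. Under the probability measure $G^2d\zeta$, the variable $\zeta$ has mean $-\gamma\omega/c$ and variance $1/(2\rho)$. Therefore
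\[
\lr{\phi,P_1(\mu\phi)}=D_s\mu+\Big(\dot\Lambda-\frac{\dot\theta\gamma\omega^2}{c^2}-k\Big(\frac{\gamma^2\omega^2}{c^2}+\frac1{2\rho}\Big)\Big)\mu.
\]
The bracket vanishes by \eqref{eq:Lambda}.
\end{proof}

\subsection{Correctors}
Let $\cA^m(d,d')$ be the set of amplitudes $G(pe^-+qe^+)$ such that:
\begin{itemize}
\item $p$ and $q$ are polynomials in $(\omega,\eta)$ whose coefficients are smooth in $s$, and are $O((1+|s|)^m)$ together with each of their derivatives;
\item $p$ has degree at most $d$ in $\omega$, and $q$ has degree at most $d'$ in $\omega$.
\end{itemize}
The degree in $\eta$ plays no role, and from now on ``degree'' refers to $\omega$. For example, $\phi\in\cA^0(0,-1)$. The operators $\zeta$ and $\p_s$ (at fixed $\zeta$) map $\cA^m(d,d)$ to $\cA^m(d+1,d+1)$, while $\p_\zeta$, $\p_\omega$ and matrices in $C_b^\infty(\R_s)$ preserve it. In particular, $P_\ell$ raises the degree by at most $\ell+1$ when $\ell\geq2$.

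\begin{lemm}\label{lem:deg}
(i) $P_1$ maps $\cA^m(d,d-1)$ to $\cA^m(d+1,d+2)$.

(ii) If $R\in\cA^m(d-1,d)$ and $\lr{\phi,R}=0$, then $R=P_0b$ for some $b\in\cA^m(d,d-1)$.
\end{lemm}

\begin{proof}
(i) Substituting $\zeta=\eta-\gamma\omega/c$, we write $P_1$ as $\omega^2H(s)$, for a matrix $H\in C_b^\infty$, plus terms that raise the degree by at most one. By Lemma \ref{lem:P0}, $\lr{\phi,P_1\phi}=0$ for all $\omega$. The coefficient of $\omega^2$ in this identity shows that $He^-$ is a multiple of $e^+$, and (i) follows.

(ii) Write $R=cG(p_*e^-+q_*e^+)$. The map $q\mapsto2\rho\eta q-q'$ sends $\eta^j$ to $2\rho\eta^{j+1}$ plus a lower power. Removing the highest power of $\eta$ repeatedly, we get
\[
p_*=2\rho\eta q-q'+\lambda(s,\omega),
\]
where $q$ has degree at most $d-1$. Multiply by $G^2$ and integrate in $\eta$. Since $G^2(2\rho\eta q-q')=-(G^2q)'$, we find $\lambda=\int G^2p_*\,d\eta=0$. Now let $p=\int_0^\eta(q_*-2\omega q)\,d\eta'$, which has degree at most $d$. By \eqref{eq:P0}, $b=G(pe^-+qe^+)$ solves $P_0b=R$. The bounds on the coefficients are preserved because $1/\rho$ and $1/c$ lie in $C_b^\infty$.
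\end{proof}

\begin{prop}\label{prop:modes}
For each $J\geq1$ there are amplitudes $a_0=\phi,a_1,\dots,a_J$ such that $\sum_{\ell=0}^jP_\ell a_{j-\ell}=0$ for $0\leq j\leq J$, and
\[
a_j\in\cA^j(3j,3j-1)\quad(j<J),\qquad a_J\in\cA^{J-1}(3J-1,3J-2).
\]
\end{prop}

\begin{proof}
Write $S_j=\sum_{\ell=2}^jP_\ell a_{j-\ell}$ and $R_j=P_1a_{j-1}+S_j$. Suppose that $a_0,\dots,a_{j-1}$ are constructed and that $\lr{\phi,R_j}=0$. For $j=1$ this holds by Lemma \ref{lem:P0}.

The term $P_\ell a_{j-\ell}$ of $S_j$ has degree at most $3j+1-2\ell\leq3j-3$. Hence Lemma \ref{lem:deg}(i) gives $R_j\in\cA^{j-1}(3j-2,3j-1)$, and Lemma \ref{lem:deg}(ii) provides
\[
b_j\in\cA^{j-1}(3j-1,3j-2),\qquad P_0b_j=-R_j.
\]
If $j=J$, we take $a_J=b_J$ and stop. Otherwise we take
\[
a_j=b_j+\mu_j\phi,\qquad \mu_j(s,\omega)=-i\int_0^s\lr{\phi,P_1b_j+S_{j+1}}\,ds'.
\]
Then $\lr{\phi,R_{j+1}}=0$ by Lemma \ref{lem:P0}(ii). Moreover $P_1b_j+S_{j+1}\in\cA^{j-1}(3j,3j+1)$, and pairing with $\phi$ retains only the $e^-$ component. So $\mu_j$ has degree at most $3j$, its coefficients grow at most like $(1+|s|)^j$, and $a_j\in\cA^j(3j,3j-1)$.
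\end{proof}

\section{Superposition}\label{sec:super}

This section integrates the modes \eqref{eq:mode} against $f\in\cS(\R)$, and compares the result with an exact solution.

\subsection{Moments}
For an amplitude $a$ and $Z=(Z_1,Z_2)\in\R^2$, set
\[
\cF[a](s,Z)=\frac1{\sqrt{2\pi}}\int_\R e^{i\omega Z_1+i\Lambda_s(\omega)}a(s,\omega,Z_2)f(\omega)\,d\omega.
\]

\begin{lemm}\label{lem:F}
If $a\in\cA^m(d,d)$, then $\cF[a]\in C^\infty(\R,\cS)$, and for $-1\leq s\leq T+1$,
\[
\big\|Z^\alpha\p_Z^\beta\p_s^\ell\cF[a](s)\big\|_{L^2}\leq C\lr T^m\anu^{\alpha_1}\|f\|_{d+|\alpha|+|\beta|+2\ell}.
\]
\end{lemm}

\begin{proof}
The operators $\p_s$, $\p_{Z_1}$, $\p_{Z_2}$, $Z_2$ act on $a$ as $\p_s+i\dot\Lambda$, $i\omega$, $\p_\zeta$, $\zeta$. They preserve $m$ and raise the degree by at most $2,1,0,1$. After an integration by parts, $Z_1$ acts on the product $af$ as $i\p_\omega-\nu_s\omega/c_0^2$, and $|\nu_s|\leq C\anu$ in the given range of $s$. We conclude with Plancherel's formula in $Z_1$ and the bound
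\[
\|a(s,\omega,\cdot)\|_{L^2}\leq C(1+|s|)^m(1+|\omega|)^d,\qquad a\in\cA^m(d,d).\qedhere
\]
\end{proof}

\subsection{The packet in normal coordinates}
Fix $J\geq1$ and let $F_j=\cF[a_j]$, with $a_j$ from Proposition \ref{prop:modes}. Pick $\vartheta\in C_c^\infty(\{|x|<\delta\})$ equal to $1$ for $|x|\leq\delta/2$, and define
\begin{equation}\label{eq:Phi}
\Phi(t,x)=h^{-1}\vartheta(x-y_t)\,e^{i\chi/\eps}\,U_s\sum_{j=0}^Jh^jF_j(s,Z),\qquad Z=\frac{(t-s,u)}{h}.
\end{equation}
This function is smooth, and compactly supported in $x$. We measure errors with the seminorm
\[
\cE(\Psi)=\sup_{0\leq t\leq T}\big\|e^{-it\Di/\eps}\Psi(0)-\Psi(t)\big\|_{L^2}\leq2\sup_{0\leq t\leq T}\|\Psi(t)\|_{L^2}.
\]

\begin{prop}\label{prop:curved}
We have $\cE(\Phi)\leq C\big(h\lr T\big)^J\big(1+h\anu^2\big)\|f\|_{3J+1}$.
\end{prop}

\begin{proof}
1. The equations of Proposition \ref{prop:modes} give
\[
\mathbf P\sum_{j=0}^Jh^ja_j=\sum_{j=0}^Jh^j\Big(\mathbf P-\sum_{\ell=0}^{J-j}h^\ell P_\ell\Big)a_j.
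\]
For $j<J$, the operator in parentheses is a Taylor remainder of $W$. It is a matrix independent of $\omega$, of size $O(h^{J+1-j}|\zeta|^{J+2-j})$. For $j=J$, it is $hP_1$ plus such a matrix, because $h\zeta=u$ is bounded.

The commutator of $\eps D_t+\Di$ with $\vartheta(x-y_t)$ is $O(h^2)$. On its support $h|Z|$ is bounded below, so it is also $O(h^2(h|Z|)^{J+1-j})$ for each $j\leq J$. Using Lemma \ref{lem:P}, we obtain on the disc $|x-y_t|<\delta$:
\begin{equation}\label{eq:res}
\big|(\eps D_t+\Di)\Phi\big|\leq Ch^{J+1}\cR(s,Z),
\end{equation}
where
\[
\cR=\big|\cF[P_1a_J]\big|+\sum_{j=0}^J\big(|Z_2|^{J+2-j}+h|Z|^{J+1-j}\big)|F_j|.
\]

2. By Lemma \ref{lem:deg}, $P_1a_J\in\cA^{J-1}(3J,3J+1)$. Lemma \ref{lem:F} and $\anu\leq C\lr T$ then give
\[
\|\cR(s)\|_{L^2}\leq C\lr T^{J-1}\big(1+h\anu^2\big)\|f\|_{3J+1},\qquad -1\leq s\leq T+1.
\]

3. We change variables from $(t,x)$ to $(s,Z)$. Since $dt\,dx=gh^2\,ds\,dZ$ and $|s-t|\leq1$,
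\[
\int_0^T\big\|(\eps D_t+\Di)\Phi\big\|_{L^2}^2\,dt\leq Ch^{2J+4}\int_{-1}^{T+1}\|\cR(s)\|_{L^2}^2\,ds.
\]
By Duhamel's formula, $\cE(\Phi)\leq h^{-2}\int_0^T\|(\eps D_t+\Di)\Phi\|_{L^2}\,dt$. The Cauchy--Schwarz inequality in $t$ and step 2 finish the proof.
\end{proof}

\section{Asymptotic expansion and error estimates}\label{sec:error}

It remains to express $\Phi$ in the variable $z=(x-y_t)/h$ and to impose the normalization \eqref{eq:norm}.

\subsection{Expansion about the center}

\begin{prop}\label{prop:taylor}
For $J\geq1$ there are linear maps $f\mapsto\psi_j^J[f]$, $0\leq j\leq J$, from $\cS(\R)$ to $C^\infty(\R,\cS)$, such that:
\begin{itemize}
\item[(i)] The $\psi_j^J[f]$ solve \eqref{eq:hier}, and $\psi_0^J[f](t)=E_tf$.
\item[(ii)] $\|\psi_j^J[f](t)\|_{L^2}\leq CM_T^j\|f\|_{3j}$ for $0\leq t\leq T$, and $\|\psi_j^J[f](0)\|_d\leq C\|f\|_{d+3j}$ for every $d$.
\item[(iii)] $\cE\big(\cW_t\sum_{j=0}^Jh^j\psi_j^J[f]\big)\leq C(hM_T)^J\|f\|_{3J+2}$.
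\end{itemize}
\end{prop}

\begin{proof}
1. Let $\Theta_t(x')=(t-s,u)$, where $(s,u)$ are the coordinates of $y_t+x'$. By \eqref{eq:Phi},
\[
\cW_t^{-1}\Phi(t)=\sum_{j=0}^Jh^jK_j,\qquad K_j(h,t,z)=\vartheta(hz)U_sF_j(s,Z),
\]
where now
\[
(t-s,u)=\Theta_t(hz),\qquad Z=h^{-1}\Theta_t(hz)=\Big(\int_0^1d\Theta_t(\lambda hz)\,d\lambda\Big)z.
\]
Thus $K_j$ is smooth in $(h,t,z)$ up to $h=0$, where $s=t$ and $Z=(z_\parallel/c_t,z_\perp)$. We define $\psi_j=\psi_j^J[f]$ as the coefficient of $h^j$ in the Taylor series of $\cW_t^{-1}\Phi(t)$ at $h=0$.

Then $\psi_0=U_tF_0(t,z_\parallel/c_t,z_\perp)=E_tf$. By \eqref{eq:L} and \eqref{eq:res}, $L\cW_t^{-1}\Phi=O(h^{J+1})$ at each fixed $(t,z)$. Its Taylor coefficients of order at most $J$ therefore vanish, and these are the equations \eqref{eq:hier}. This proves (i).

2. The derivative $\p_hs$ is linear in $z$ and $\p_hZ$ is quadratic in $z$, with coefficients that are $C_b^\infty$ functions of $(t,hz)$. By induction, $\p_h^NK_j$ is a finite sum of terms
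\begin{equation}\label{eq:terms}
Y(t,hz)\,z^\alpha\,\big(\p_s^\ell\p_Z^\beta F_j\big)(s,Z),\qquad \ell+|\beta|\leq N,\quad |\alpha|=N+|\beta|,
\end{equation}
where the matrix $Y\in C_b^\infty$ vanishes for $|hz|\geq\delta$. Note that $|\alpha|\leq2N$ and $|\alpha|+|\beta|+2\ell\leq3N$. At $h=0$, Lemma \ref{lem:F} applies directly to these terms. It shows that $\psi_j\in C^\infty(\R,\cS)$ and proves (ii).

3. For $h>0$, the map $z\mapsto Z$ fixes $0$ and is bi-Lipschitz on $|hz|<\delta$, uniformly in $(h,t)$. With $F=\p_s^\ell\p_Z^\beta F_j$, the squared $L^2$ norm of \eqref{eq:terms} is thus at most
\[
C\int_{\R^2}|Z|^{2|\alpha|}\sup_{|s-t|\leq1}|F(s,Z)|^2\,dZ\leq C\int_{t-1}^{t+1}\!\int_{\R^2}|Z|^{2|\alpha|}\big(|F|^2+|\p_sF|^2\big)\,dZ\,ds,
\]
by Sobolev's inequality in $s$. Lemma \ref{lem:F} now gives, for $0<h\leq1$ and $0\leq t\leq T$,
\[
\|\p_h^NK_j\|_{L^2}\leq C\lr T^j\anu^{2N}\|f\|_{3j+3N+2}\leq CM_T^{j+N}\|f\|_{3j+3N+2}.
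\]
Apply Taylor's formula to each $K_j$, with integral remainder of order $N=J-j$. Using (ii) for the term $h^J\psi_J$, we get
\begin{equation}\label{eq:taylor}
\Big\|\Phi(t)-\cW_t\sum_{j=0}^Jh^j\psi_j(t)\Big\|_{L^2}\leq C(hM_T)^J\|f\|_{3J+2}.
\end{equation}
If $hM_T\leq1$, then (iii) follows from \eqref{eq:taylor} and Proposition \ref{prop:curved}. If $hM_T>1$, it follows from (ii) alone.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
We first identify the projection $\Pi_t$.

\begin{lemm}\label{lem:E}
The map $E_t$ is an isometry from $L^2(\R)$ onto the kernel of $L_0$, so $\Pi_t=E_tE_t^*$. This projection preserves $C^\infty(\R,\cS)$, and $\|E_0^*\psi\|_d\leq C\|\psi\|_d$ for every $d$.
\end{lemm}

\begin{proof}
Write $\psi(z)=(2\pi c_t)^{-1/2}U_t\int e^{i\omega z_\parallel/c_t}\tilde\psi(\omega,z_\perp)\,d\omega$. The map $\psi\mapsto\tilde\psi$ is unitary and preserves each $\cS_d$. By \eqref{eq:gauge}, $Q_1=z_\perp(-B\,\tau\cdot\sigma+r\sigma_3)$. Using \eqref{eq:U}, we see that $L_0$ acts on $\tilde\psi$ as $c^{-1}P_0$, with $s=t$. Moreover $\psi=E_tf$ corresponds to $\tilde\psi=e^{i\Lambda}f(\omega)Ge^-$. The first claim thus follows from Lemma \ref{lem:P0}(i). We also have
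\[
E_t^*\psi(\omega)=e^{-i\Lambda_t(\omega)}\int_\R G_t(\zeta+\gamma_t\omega/c_t)\,e_t^-\cdot\tilde\psi(\omega,\zeta)\,d\zeta.
\]
Differentiating under the integral and applying the Cauchy--Schwarz inequality gives the other claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
1. Existence. Starting from $f_0=f$, define recursively
\[
f_j=-E_0^*\sum_{\ell<j}\psi_{j-\ell}^{J-\ell}[f_\ell](0),\qquad 0<j<J.
\]
By Proposition \ref{prop:taylor}(ii) and Lemma \ref{lem:E}, $\|f_j\|_d\leq C\|f\|_{d+3j}$. Set
\[
\psi_j=\sum_{\ell\leq j}\psi_{j-\ell}^{J-\ell}[f_\ell]\quad(j<J),\qquad \psi_J=(1-\Pi_t)\psi_*,\qquad \psi_*=\sum_{\ell<J}\psi_{J-\ell}^{J-\ell}[f_\ell].
\]
These profiles solve \eqref{eq:hier}, by linearity and because $L_0\Pi_t=0$. We have $\psi_0=E_tf$, and the choice of $f_j$ gives $E_0^*\psi_j(0)=0$ for $0<j<J$. Hence \eqref{eq:norm} holds.

2. Estimates. The bounds on $\psi_j$ follow from Proposition \ref{prop:taylor}(ii), which also gives $\|\psi_*(t)\|_{L^2}\leq CM_T^J\|f\|_{3J}$. Next,
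\[
\Psi^J=\sum_{\ell<J}h^\ell\,\cW_t\sum_{j=0}^{J-\ell}h^j\psi_j^{J-\ell}[f_\ell]\ -\ h^J\cW_t\Pi_t\psi_*.
\]
By Proposition \ref{prop:taylor}(iii) and $M_T\geq1$,
\[
\cE(\Psi^J)\leq C\sum_{\ell<J}h^\ell(hM_T)^{J-\ell}\|f_\ell\|_{3(J-\ell)+2}+C(hM_T)^J\|f\|_{3J}\leq C(hM_T)^J\|f\|_{3J+2}.
\]
This is \eqref{eq:main}.

3. Uniqueness. Consider a solution of \eqref{eq:hier}--\eqref{eq:norm} with $f=0$, and suppose that $\psi_\ell=0$ for all $\ell<j$. Then $L_0\psi_j=0$, so $\psi_j=\Pi_t\psi_j$. If $j=J$, this vanishes by \eqref{eq:norm}. If $j<J$, then $\psi_j(0)=0$ and $L_1\psi_j=-L_0\psi_{j+1}$. Since $L_0$ and $Q_2$ are symmetric,
\[
\frac{d}{dt}\|\psi_j\|_{L^2}^2=-2\operatorname{Im}\lr{\psi_j,L_1\psi_j}_{L^2}=2\operatorname{Im}\lr{L_0\psi_j,\psi_{j+1}}_{L^2}=0.
\]
Thus $\psi_j=0$, and by induction all the profiles vanish.
\end{proof}

\end{document}
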